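\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Fully expressive mechanisms for equitable rent division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study incentives in envy-free rent division when roommates may report arbitrary continuous preferences. Velez (2019) proved that, if reports are soft budgets with bounded violation penalties, the limit Nash equilibrium outcomes of every envy-free mechanism are the envy-free allocations for true preferences. Without the bound this can fail. We show that the designer nevertheless needs \emph{no restriction on reports}. Every envy-free mechanism can be replaced by another one, with arbitrarily close rents, that has this property. The replacement also works when an unknown set of agents is truthful. With three or more agents, among domains that treat rooms symmetrically and leave their values free, the equicontinuous ones are exactly those on which no replacement is ever needed. We also determine, up to absolute constants, how much envy can survive in an approximate equilibrium.
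\end{abstract}

\section{Introduction}\label{Sec:Intro}

We consider $n$ roommates who must assign the $n$ rooms of a house and split its rent. An envy-free mechanism collects their preferences and recommends an allocation at which, according to the reports, everybody likes her own room and payment best. Our question is how much freedom the agents can be given in their reports if the outcomes of strategic behavior are to be envy-free for their true preferences.

The known answers restrict reports. With quasi-linear reports, the limit Nash equilibrium outcomes of every envy-free mechanism are the envy-free allocations for true preferences \citep{V15,V18}. \citet{V19,V23} extends this to reports that include a soft budget and a linear penalty for exceeding it, provided that the admissible penalties are bounded. He also shows that some envy-free mechanism has inefficient outcomes when they are not.\footnote{A related literature studies exact equilibria of these games, with set-valued solutions or special treatment of ties \citep{TT95,B10,V11,FW15}. Those results do not control limits of approximate equilibria, which is where the difficulty with general preferences lies. The first example of this difficulty is due to \citet{V15}.}

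Any restriction has a cost. An honest agent whose preferences cannot be reported may end up envious. \citet{V19} describes the ideal of protecting all such agents and gives three reasons to doubt that it is attainable: elicitation, computation, and incentives. We remove the third obstacle.

Our main result, Theorem~\ref{Th:main}, applies to every domain of reports that contains the quasi-linear preferences, including the unrestricted one. Take any envy-free mechanism and any tolerance, say one cent. There is another envy-free mechanism, whose rents always stay within this tolerance of the original ones, whose limit Nash equilibrium outcomes are exactly the envy-free allocations for true preferences. If some agents are unconditionally truthful, the outcomes of the same mechanism are, in welfare terms, the envy-free allocations that are undominated for the strategic agents. The designer need not know who is truthful. The new mechanism can be chosen to agree with the old one on any given equicontinuous set of reports. Soft budgets with bounded penalties form such a set, so the theorem of \citet{V19} is a special case.

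Two further results complete the picture. Theorem~\ref{Th:domains} shows that, among domains that treat rooms symmetrically and leave their values free, equicontinuity is necessary and sufficient for \emph{every} envy-free mechanism to work. Theorem~\ref{Th:rates} measures envy at $\varepsilon$-equilibria. When the largest admissible penalty is $\rho$, the worst case over mechanisms is of order $\varepsilon\sum_{t=0}^{n-2}(1+\rho)^t$. A well-chosen mechanism guarantees $n\varepsilon$ with unrestricted reports, and this order cannot be improved.

Sec.~\ref{Sec:Model} sets up the model. Sec.~\ref{Sec:Reports} describes domains of reports and what an agent can obtain by misreporting. Sec.~\ref{Sec:Incentives} states the results and explains their proofs. Sec.~\ref{Sec:Discussion} concludes. Proofs are collected in the Appendix.

\section{Model}\label{Sec:Model}

The agents are $N\equiv\{1,\dots,n\}$, with $n\geq2$, and $A$ is a set of $n$ rooms. Bundle $(x,a)\in\R\times A$ is room $a$ at rent $x$. Let $\Ucal$ be the set of continuous utility functions $f$ on $\R\times A$ that are strictly decreasing in rent and satisfy the \textit{compensation assumption}: for each $(x,a)$ and each $b\in A$ there is $y$ with $f(y,b)=f(x,a)$. The set $\Qcal$ consists of the quasi-linear functions $f(x,a)=w_a-x$, where $w_a$ is the \textit{value} of room $a$. A \textit{domain} is a set $\Dcal$ with $\Qcal\subseteq\Dcal\subseteq\Ucal$.

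For $p,r\in\R^A$ we write $\Sigma p\equiv\sum_ap_a$, $\|p\|\equiv\max_a|p_a|$, and $p\wedge r$ and $p\vee r$ for the coordinatewise minimum and maximum. An agent \textit{demands} room $a$ at $p$ if $(p_a,a)$ is one of her best bundles in $\{(p_b,b):b\in A\}$.

The house rent is $m\in\R$. An allocation $z\equiv(p,\mu)$ consists of a vector $p\in\R^A$ with $\Sigma p=m$ and a bijection $\mu:N\to A$. Agent $i$ receives $z_i\equiv(p_{\mu(i)},\mu(i))$. The allocation is \textit{envy-free} for $u\in\Ucal^N$ if each $i$ demands $\mu(i)$ at $p$. The set of these allocations is $F(u)$, and the set of their rent vectors is $P(u)$. For nonempty $S\subseteq N$, let $F_S(u)$ consist of those $z\in F(u)$ for which no element of $F(u)$ is weakly better for all agents in $S$ and strictly better for one of them. Envy-free allocations are Pareto efficient \citep{S83}, so $F_N(u)=F(u)$.

An \textit{envy-free social choice function} (scf) on $\Dcal^N$ is a map $g$ with $g(v)\in F(v)$ for each $v\in\Dcal^N$. A game $(S,\Dcal,g,u)$ has a nonempty set $S$ of strategic agents, a set $T\equiv N\setminus S$ of truthful agents, and true preferences $u\in\Ucal^N$ with $u_j\in\Dcal$ for $j\in T$. A profile $v\in\Dcal^N$ with $v_T=u_T$ is an \textit{$\varepsilon$-equilibrium} if no $i\in S$ can raise her true utility by more than $\varepsilon$ with another report in $\Dcal$. An allocation $(p,\mu)$ is a \textit{limit Nash equilibrium outcome} if there are $\varepsilon_k\to0$ and $\varepsilon_k$-equilibria with outcomes $(p^k,\mu)$ such that $p^k\to p$.

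\begin{definition}\label{Def:impl}
An scf $g$ on $\Dcal^N$ \textbf{implements no-envy} if in each game $(S,\Dcal,g,u)$:
\begin{enumerate}
\item each limit Nash equilibrium outcome belongs to $F_S(u)$; and
\item for each $(p,\mu)\in F_S(u)$ there is a limit Nash equilibrium outcome $(p,\sigma)\in F(u)$ such that $\sigma$ agrees with $\mu$ on $S$.
\end{enumerate}
\end{definition}

The two allocations in Statement 2 differ at most by an exchange of bundles among truthful agents who are indifferent to it. For $S=N$ the definition says that the set of limit Nash equilibrium outcomes is exactly $F(u)$.

\section{Expressive reports in rent division}\label{Sec:Reports}

\subsection{Domains of reports}

For $0\in R\subseteq\R_+$, the soft-budget domain $\Bcal(R)$ consists of the functions
\[f(x,a)=w_a-x-\rho\max\{0,x-\beta\},\qquad w\in\R^A,\ \beta\geq0,\ \rho\in R.\]
Our benchmark is the following result.

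\begin{theorem}[\citealp{V19}, Theorem 2 and Proposition 1]\label{Th:Velez}
If $R$ is bounded, then for each envy-free scf $g$ on $\Bcal(R)^N$ and each $u\in\Ucal^N$, the limit Nash equilibrium outcomes of $(N,\Bcal(R),g,u)$ form the set $F(u)$. If $R$ is unbounded and $n\geq3$, this fails for some $g$ and $u$.
\end{theorem}

The property of bounded penalties that matters turns out to be ordinal.

\begin{definition}\label{Def:equi}
A set $\Ecal\subseteq\Ucal$ is \textbf{equicontinuous} if for each bounded interval $I$ and each $\delta>0$ there is $\eta>0$ such that, for all $f\in\Ecal$, $a,b\in A$, and $x,y\in I$,
\[f(y,b)\geq f(x,a)\quad\Longrightarrow\quad f(y-\delta,b)>f(x-\eta,a).\]
\end{definition}

That is, a negligible rebate on one room cannot outweigh a fixed rebate on another. Each finite subset of $\Ucal$ is equicontinuous, by continuity and compactness of the closure of $I$. So is, for $L\geq1$, the domain $\Lcal(L)$ of all $f$ such that
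\[y-x\leq f(x,a)-f(y,a)\leq L(y-x)\qquad\text{for all $a\in A$ and $x<y$.}\]
This domain contains $\Bcal([0,L-1])$. It also allows budgets that depend on the room and any number of tiers of credit. Penalties need not be bounded, either: the soft-budget reports with $\rho\leq\beta$ are equicontinuous, because their slopes are uniformly bounded on each bounded interval.

We call a domain \textit{rich} if it is closed under relabeling the rooms and under adding a separate constant to the utility of each room. The domains $\Qcal$, $\Bcal(R)$, and $\Lcal(L)$ are rich.

\subsection{What an agent can obtain by misreporting}

Fix reports $v\in\Ucal^N$. A set of agents $M$ is \textit{flexible} at $y\in\R^A$ if the members of each nonempty $J\subseteq M$ together demand at least $|J|+1$ rooms at $y$. A vector $y$, of any total, is \textit{$i$-linked} if $N\setminus\{i\}$ is flexible at $y$. By Hall's theorem, whichever room agent $i$ takes, the others can then be given distinct remaining rooms that they demand.\footnote{These are the rents of the linked allocations of \citet{AES14}. They also appear in rent division with a secretive roommate \citep{FHM19}.}

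There is exactly one $i$-linked vector with total $m$ (Lemma~\ref{Lm:linked}). We call it the \textit{menu} of agent $i$ and denote it by $q^i(v)$, or $q^i$. It belongs to $P(v)$ and does not depend on $v_i$. The following lemma restates the maximal manipulation theorem.

\begin{lemma}[\citealp{AES14,FW15}]\label{Lm:menu}
Let $g$ be an envy-free scf on $\Dcal^N$, $v\in\Dcal^N$, and $u_i\in\Ucal$. Then
\[\sup_{v_i'\in\Dcal}u_i\big(g(v_{-i},v_i')_i\big)=\max_{a\in A}u_i(q^i_a(v),a).\]
\end{lemma}

The \textit{slack} of agent $i$ at $(p,\mu)\in F(v)$ is
\[s_i\equiv p_{\mu(i)}-q^i_{\mu(i)}(v)\geq0.\]
It is the rebate she can extract on her own room. Along a convergent sequence of approximate equilibrium outcomes, the slack of each strategic agent vanishes. If her whole menu approaches the actual rents, she envies nobody in the limit. Theorem~\ref{Th:Velez} fails for unbounded $R$ because every slack can vanish while some menu stays far from the rents.

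\section{The incentives of unrestricted reports}\label{Sec:Incentives}

Our main result is that this failure can always be repaired, at an arbitrarily small cost in terms of rents.

\begin{theorem}\label{Th:main}
Let $\Dcal$ be any domain, $g$ an envy-free scf on $\Dcal^N$, and $\theta>0$. There is an envy-free scf $g'$ on $\Dcal^N$ that implements no-envy and such that, at each profile, the rent of each room under $g'$ is within $\theta$ of its rent under $g$. Given any equicontinuous $\Ecal\subseteq\Dcal$, one can choose $g'$ equal to $g$ on $\Ecal^N$.
\end{theorem}

\begin{corollary}
There is an envy-free scf $g$ on $\Ucal^N$ such that, for each $u\in\Ucal^N$, the set of limit Nash equilibrium outcomes of $(N,\Ucal,g,u)$ is $F(u)$.
\end{corollary}

The choice $\Ecal=\Dcal=\Bcal(R)$, with $R$ bounded, gives the positive part of Theorem~\ref{Th:Velez}.\footnote{It also gives the extension to truthful agents sketched in \citet[Sec.~5]{V19}. The model with truthful agents, and the role of $F_S(u)$ in it, are due to \citet{V15}.} The negative part shows that $\theta$ cannot be zero in general. The next theorem identifies the rich domains on which it can.

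\begin{theorem}\label{Th:domains}
If a domain $\Dcal$ is equicontinuous, each envy-free scf on $\Dcal^N$ implements no-envy. If $n\geq3$ and $\Dcal$ is rich and not equicontinuous, there are an envy-free scf $g$ on $\Dcal^N$ and $u\in\Qcal^N$ such that $(N,\Dcal,g,u)$ has a limit Nash equilibrium outcome that is not Pareto efficient.
\end{theorem}

The idea behind Theorem~\ref{Th:main} is easiest to see when all agents are strategic. Let $g^*$ select, for each $v\in\Ucal^N$, an allocation that \emph{maximizes} $\max_is_i$ on $F(v)$. Suppose that all slacks at $g^*(v)=(p,\mu)$ are at most $\varepsilon$. Then this is so at every allocation in $F(v)$. Hence the possible rents of room $a$ in $P(v)$ are covered by the $n$ intervals $[q^j_a,q^j_a+\varepsilon]$, one for each potential occupant. These rents form an interval, because $P(v)$ is connected (Lemma~\ref{Lm:paths}). If $p_a<q^i_a$, the $n-1$ intervals with $j\neq i$ must therefore cover $[p_a,q^i_a)$. Thus
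\begin{equation}\label{Eq:gstar}
q^i_a-p_a\leq(n-1)\varepsilon\qquad\text{for all $i\in N$ and $a\in A$.}
\end{equation}
So menus approach rents whenever slacks vanish. By choosing a most manipulable allocation, the designer makes sure that somebody wants to leave each profile that could sustain envy.

This argument does not survive the presence of truthful agents, because the slack may be offered to an agent who will never claim it. We need a single allocation that leaves slack to a strategic agent, whoever the strategic agents are. Let $d(v)$ be the diameter of $P(v)$, and let
\[e(p,y)\equiv\sum_{a\in A}\max\{0,p_a-y_a\}.\]

\begin{proposition}[Selection]\label{Prop:selection}
Let $v\in\Ucal^N$, $\bar p\in P(v)$, and $\theta>0$. There is $(p,\mu)\in F(v)$ with $\|p-\bar p\|\leq\theta$ such that, for each $i\in N$, some $i$-linked vector $y$ satisfies
\[p_{\mu(j)}-y_{\mu(j)}\leq s_j\ \text{ for each }j\in N,\qquad\text{and}\qquad e(p,y)\geq\frac{\min\{\theta,d(v)\}}{6n^6}.\]
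\end{proposition}

Moving from $p$ to $y$ gives a substantial rebate on some room, and each agent's slack is at least the rebate on her own room. The next lemma shows that, when $i$ is strategic, substantial rebates cannot all go to truthful agents. It is an ordinal counterpart of the estimates along indifference chains in \citet{V19}.

\begin{lemma}\label{Lm:transmission}
Let $i\in N$ and $M\subseteq N\setminus\{i\}$. For each $k$, let $(p^k,\mu)\in F(v^k)$ and let $y^k$ be $i$-linked for $v^k$. Suppose that $(p^k)$ is bounded, that $\{v^k_j:j\in M,\ k\geq1\}$ is equicontinuous, and that $\limsup_k\,(p^k_{\mu(j)}-y^k_{\mu(j)})\leq0$ for each $j\notin M$. Then $e(p^k,y^k)\to0$.
\end{lemma}

Together, these results force $d(v^k)\to0$ along approximate equilibria of the repaired scf, and this yields Statement 1 of Definition~\ref{Def:impl}. Statement 2 needs no repair. The following lemma extends \citet[Lemma 2]{V19} to truthful agents with arbitrary preferences.

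\begin{lemma}\label{Lm:converse}
Each envy-free scf, on any domain, satisfies Statement 2 of Definition~\ref{Def:impl}.
\end{lemma}

We finally ask how fast envy disappears. For this purpose we take true preferences to be quasi-linear, so that gains and envy are both measured in money. The \textit{envy multiplier} $\kappa(g)$ of an scf $g$ on $\Dcal^N$ is the supremum of $(u_i(z_j)-u_i(z_i))/\varepsilon$ over all $i,j\in N$, $u\in\Qcal^N$, $\varepsilon>0$, and $\varepsilon$-equilibrium outcomes $z$ of $(N,\Dcal,g,u)$.

\begin{theorem}\label{Th:rates}
Let $n\geq3$, $L\geq1$, and $\Lambda\equiv1+L+\dots+L^{n-2}$.
\begin{enumerate}
\item If $\Dcal\subseteq\Lcal(L)$, each envy-free scf $g$ on $\Dcal^N$ has $\kappa(g)\leq1+\Lambda$. Some envy-free scf on $\Lcal(L)^N$ attains this bound.
\item If $L-1\in R$, some envy-free scf $g$ on $\Bcal(R)^N$ has $\kappa(g)\geq1+\Lambda/2$.
\item On $\Ucal^N$ we have $\kappa(g^*)\leq n$, and each envy-free scf $g$ has $\kappa(g)\geq1+n/8$.
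\end{enumerate}
\end{theorem}

With $L=1+\sup R$, Statements 1 and 2 determine the worst multiplier for soft budgets within a factor of two.\footnote{The estimate behind the proof of Theorem~\ref{Th:Velez} has the constant $(1+\sup R)^{n^2}$.} It is exponential in $n$ as soon as one positive penalty is admissible. For $L=1$, the worst multiplier with quasi-linear reports is exactly $n$. Thus $g^*$ offers, with unrestricted reports, the guarantee that is common to all quasi-linear mechanisms.

\section{Discussion and concluding remarks}\label{Sec:Discussion}

A designer can secure no-envy in equilibrium by limiting reports or by choosing carefully within the envy-free set. Theorem~\ref{Th:domains} shows how far the first method reaches. Theorem~\ref{Th:main} shows that the second is enough by itself. With unrestricted reports, an agent who tells the truth never envies anyone, whatever the others do. Under our mechanisms the strategic agents do not envy anyone at a limit equilibrium either.

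Our results have limits. They concern pure strategies under complete information. The repair in Theorem~\ref{Th:main} moves rents very little, but it may reassign rooms, and we do not claim that it is continuous or efficiently computable. For domains that are not rich, we show only that equicontinuity is sufficient for every envy-free scf to work. Finally, Theorem~\ref{Th:rates} leaves open the exact value, between $1+n/8$ and $n$, of the best multiplier on $\Ucal^N$.

\section*{Appendix}

We call a pair $(p,\mu)$ envy-free whenever each $i$ demands $\mu(i)$ at $p$, whatever the total $\Sigma p$. Let $W(v)$ be the set of rent vectors of such pairs. It contains all linked vectors, and $P(v)=\{p\in W(v):\Sigma p=m\}$.

We use the following known result. For each $v\in\Ucal^N$ and each total, the set of envy-free allocations is nonempty and compact \citep{ADG91}. At a best element of this set for agent $i$, each agent is joined to $i$ by a chain of agents, each of whom demands the room of the next (\citealp{FW15}; see \citealp[Lemma 5.13]{V18}). A chain that starts in $J\subseteq N\setminus\{i\}$ must leave $J$. So \emph{an $i$-linked vector exists for each total}.

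Lemmas~\ref{Lm:decomp}--\ref{Lm:paths} collect structural facts that are known or follow quickly from known ones. We prove them in the form we need.

\begin{lemma}[\citealp{DG85,ADG91}]\label{Lm:decomp}
Let $(p,\mu)$ and $(r,\sigma)$ be envy-free for $v$. Let $X\equiv\{a:r_a<p_a\}$ and let $B$ be the set of agents who are strictly better off at $(r,\sigma)$ than at $(p,\mu)$. Then $\mu(B)=\sigma(B)=X$. Moreover, $p\wedge r$ and $p\vee r$ belong to $W(v)$.
\end{lemma}

\begin{proof}
No-envy gives $\mu^{-1}(X)\subseteq B\subseteq\sigma^{-1}(X)$, and the outer sets have the same size. At $p\wedge r$, assign rooms by $\sigma$ on $B$ and by $\mu$ elsewhere. Each agent gets the larger of her two utilities, and no room offers more. At $p\vee r$, use $\mu$ on $B$ and $\sigma$ elsewhere. Each agent gets the smaller of her two utilities, and again no room offers more.
\end{proof}

\begin{lemma}\label{Lm:linked}
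Let $v\in\Ucal^N$ and $i\in N$.
\begin{enumerate}
\item Suppose that $y$ is $i$-linked, $\mu$ is a bijection, and each $j\neq i$ demands $\mu(j)$ at $p\in\R^A$. If $p_{\mu(i)}\leq y_{\mu(i)}$, then $p\leq y$.
\item For each $l\in\R$ there is a unique $i$-linked vector $\gamma^i(l)$ with total $l$. Each coordinate of $\gamma^i$ is continuous, strictly increasing, and onto $\R$.
\item If $(p,\mu)\in F(v)$, then $p_{\mu(i)}\geq q^i_{\mu(i)}$, with equality only if $p=q^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $X\equiv\{a:y_a<p_a\}$, so $\mu(i)\notin X$. The agents in $\mu^{-1}(X)$ can do strictly better at $y$ than at $p$. Hence at $y$ they demand only rooms in $X$. Since $y$ is $i$-linked, $X$ is empty.

2. Let $y$ and $y'$ be $i$-linked with $y'_a\leq y_a$ for some $a$. Give room $a$ to agent $i$ at $y'$. Statement 1 yields $y'\leq y$. This proves uniqueness and strict monotonicity. Continuity follows because the increments of the coordinates are positive and add up to that of $l$. As $l\to\infty$, some coordinate tends to $\infty$. If another stayed bounded, then by the compensation assumption nobody would eventually demand the first room. As $l\to-\infty$, some coordinate tends to $-\infty$, and nobody would eventually demand a room whose rent stayed bounded. Both cases are impossible, since every room is demanded at a linked vector.

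3. Apply Statement 1 with $y=q^i$ and use $\Sigma p=\Sigma q^i$.
\end{proof}

\begin{lemma}\label{Lm:paths}
If $x,t\in W(v)$ and $x\leq t$, there is a continuous nondecreasing path in $W(v)$ from $x$ to $t$, parametrized by its total. The set $P(v)$ is path-connected.
\end{lemma}

\begin{proof}
The map $l\mapsto x\vee(t\wedge\gamma^1(l))$ is continuous and nondecreasing, takes values in $W(v)$, and runs from $x$ to $t$. The distance between two of its points is at most the difference of their totals. So it can be parametrized continuously by the total.

Let $p,r\in P(v)$, $x\equiv p\wedge r$, and $\tau^*\equiv m-\Sigma x$. Take such paths $\alpha$ from $x$ to $p$ and $\beta$ from $x$ to $r$, with $\Sigma\alpha(\tau)=\Sigma\beta(\tau)=\Sigma x+\tau$ for $\tau\in[0,\tau^*]$. They exceed $x$ on disjoint sets of rooms. Hence $\alpha(\tau^*-\tau)\vee\beta(\tau)$ has total $m$. This is a path in $P(v)$ from $p$ to $r$.
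\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:menu}]
By Lemma~\ref{Lm:linked}, agent $i$ never pays less than $q^i_a$ for room $a$. Conversely, fix $a$ and $\delta>0$. Let her report the quasi-linear preference with values $w_a=q^i_a+(n-1)\delta$ and $w_b=q^i_b-\delta$ for $b\neq a$. Since $\Sigma w=m$, at an envy-free allocation she pays at most the reported value of her room. She therefore receives room $a$, at a rent of at most $q^i_a+(n-1)\delta$.
\end{proof}

\begin{lemma}\label{Lm:flexible}
Let $\emptyset\neq S\subseteq N$ and $z\equiv(p,\mu)\in F(u)$. Then $z\in F_S(u)$ if and only if $T\equiv N\setminus S$ is flexible at $p$.
\end{lemma}

\begin{proof}
Suppose that $(r,\sigma)\in F(u)$ dominates $z$ for $S$. Then $r\neq p$, so $X\equiv\{a:p_a<r_a\}$ is nonempty. By Lemma~\ref{Lm:decomp}, the agents in $\mu^{-1}(X)$ are strictly better off at $z$. So they belong to $T$, and at $p$ they demand only rooms in $X$. Thus $T$ is not flexible.

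Conversely, suppose that a nonempty $J\subseteq T$ demands only rooms in $C\equiv\mu(J)$ at $p$. Fix $i\in S$. We apply Lemmas~\ref{Lm:decomp} and~\ref{Lm:linked} to the economies $(J,C)$ and $(N\setminus J,A\setminus C)$; they are trivial for an economy with one agent. Let $\gamma$ be one of the curves of linked vectors in the first economy, and $\gamma'$ the curve of $i$-linked vectors in the second. Given $\tau>0$, choose $l$ and $l'$ so that replacing $p_C$ by $p_C\vee\gamma(l)$ raises its total by $\tau$, and replacing $p_{A\setminus C}$ by $p_{A\setminus C}\wedge\gamma'(l')$ lowers its total by $\tau$. The new rents support envy-free assignments within each economy.

For small $\tau$, the agents in $J$ still demand only rooms in $C$. The others are weakly better off, and no room in $C$ is cheaper. So we obtain an element of $F(u)$. By Statement 1 of Lemma~\ref{Lm:linked}, the rent of $\mu(i)$ has strictly fallen. Hence $i$ is strictly better off, and $z\notin F_S(u)$.
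\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:selection}]
If $d(v)=0$, take $p=\bar p$ and $y=q^i$. Otherwise let
\[h\equiv\min\{\theta,d(v)\}/2,\qquad K\equiv n^3,\qquad c\equiv h/(3K^2).\]
For each $(i,j,b)\in N\times N\times A$, exactly one point of the curve $\gamma^i$ has $b$-coordinate $q^j_b$. Let $Y\subseteq W(v)$ be the set of these points. It has at most $K$ elements and contains all menus.

\medskip
\textit{\textbf{Step 1}: There are $p^0\in P(v)$ and $a\in A$ such that $\|p^0-\bar p\|\leq h$ and $|p^0_a-y_a|>Kc$ for each $y\in Y$.}
Some point of $P(v)$ is at distance at least $h$ from $\bar p$. Follow a path in $P(v)$ from $\bar p$ to this point until the distance first equals $h$. Along the way, the rent of some room $a$ sweeps an interval of length $h$. The intervals $[y_a-Kc,y_a+Kc]$, $y\in Y$, have total length at most $2K^2c<h$, so they do not cover it.

\medskip
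\textit{\textbf{Step 2}: There is $p\in P(v)$ such that $\|p-p^0\|\leq Kc$ and, for each $y\in Y$, either $p\leq y$ or $e(p,y)>c$.}
Start at $p=p^0$ and let $C(p)\equiv\{y\in Y:p\leq y\}$. As long as some $y\in Y$ has $0<e(p,y)\leq c$, we replace $p$ by a vector $p'\in P(v)$ with
\[\|p'-p\|\leq c\qquad\text{and}\qquad C(p')\supseteq C(p)\cup\{y\}.\]
This can happen at most $K$ times, so it is enough to construct $p'$.

At most $K-1$ replacements precede the current one. Hence, by Step 1, $|p_a-y'_a|>c$ for each $y'\in Y$. Each $y'\in C(p)\cup\{y\}$ satisfies $y'_a\geq p_a-c$, and therefore $y'_a>p_a+c$. Let $t\in W(v)$ be the coordinatewise minimum of $C(p)\cup\{y\}$. Then $t\geq p\wedge y$ and $t_a>p_a+c$. Since $\Sigma(p\wedge y)=m-e(p,y)\in[m-c,m)$, we get $\Sigma t>m$. By Lemma~\ref{Lm:paths} there is $p'\in P(v)$ with $p\wedge y\leq p'\leq t$. Both $p$ and $p'$ exceed $p\wedge y$ by a nonnegative vector of total at most $c$. So $\|p'-p\|\leq c$.

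\medskip
\textit{\textbf{Step 3}: Conclusion.}
Take $p$ from Step 2 and any $\mu$ with $(p,\mu)\in F(v)$. Then $\|p-\bar p\|\leq h+Kc\leq\theta$. By Steps 1 and 2, $p_a\neq q^j_a$ for each $j$. So all slacks are positive, by Lemma~\ref{Lm:linked}. Fix $i$ and let $y$ be the lowest point of $\gamma^i$ such that $y_{\mu(j)}\geq q^j_{\mu(j)}$ for each $j\in N$. These inequalities say that $p_{\mu(j)}-y_{\mu(j)}\leq s_j$. One of them is an equality. Hence $y\in Y$ and $p\not\leq y$. By Step 2, $e(p,y)>c=\min\{\theta,d(v)\}/(6n^6)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:transmission}]
Suppose not. Along a subsequence, each $p^k_a-y^k_a$ converges in $[-\infty,\infty]$ and the set $X$ of rooms with a positive limit is nonempty. By hypothesis, $\mu^{-1}(X)\subseteq M$. Since $y^k$ is $i$-linked, some $j\in\mu^{-1}(X)$ demands a room $a\notin X$ at $y^k$. We may take $j$ and $a$ independent of $k$. Let $b\equiv\mu(j)$.

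There is $\delta>0$ with $y^k_b\leq p^k_b-\delta$ for large $k$. Take $\eta$ from Definition~\ref{Def:equi}, for this $\delta$ and an interval that contains all coordinates of all $p^k$. For large $k$ we have $y^k_a\geq p^k_a-\eta$. Since $j$ demands $b$ at $p^k$,
\[v^k_j(y^k_b,b)\geq v^k_j(p^k_b-\delta,b)>v^k_j(p^k_a-\eta,a)\geq v^k_j(y^k_a,a).\]
This contradicts that $j$ demands $a$ at $y^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:converse}]
Let $(p,\mu)\in F_S(u)$ and $\delta>0$. Let each $i\in S$ report the quasi-linear preference with value $p_{\mu(i)}+\delta$ for room $\mu(i)$ and value $p_a$ for each other room $a$. Together with $u_T$, this gives a profile $v^\delta$ with $(p,\mu)\in F(v^\delta)$. We claim that each $(r,\sigma)\in F(v^\delta)$ satisfies $\|r-p\|\leq(n-1)\delta$ and $\sigma=\mu$ on $S$.

Define $X$ and $B$ as in Lemma~\ref{Lm:decomp}. Since $\Sigma r=\Sigma p$, the set $N\setminus B$ is nonempty. Its members demand no room of $X$ at $p$, for otherwise they would be strictly better off at $r$. So they demand only $|N\setminus B|$ rooms. By Lemma~\ref{Lm:flexible}, one of them is in $S$. Her reported utility at $(r,\sigma)$ is at most $\delta$, so $p_a-r_a\leq\delta$ for each $a$. This gives the bound on $\|r-p\|$.

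Suppose that $i\in S$ receives $a\neq\mu(i)$ under $\sigma$. Then $\delta\geq p_a-r_a\geq\delta+p_{\mu(i)}-r_{\mu(i)}$, so $\mu(i)\notin X$. Also, $p_a-r_a$ is at least her average reported utility over all rooms, which is $\delta/n$. So $a\in X$. This contradicts Lemma~\ref{Lm:decomp} and proves the claim.

As $\delta\to0$, the recommended rents and all menus converge to $p$, since they belong to $P(v^\delta)$. Each $i\in S$ receives $\mu(i)$, which she truly demands at $p$. By Lemma~\ref{Lm:menu}, her gain from deviating vanishes. Along a subsequence the recommended assignment is a constant $\sigma$. Then $(p,\sigma)$ is a limit Nash equilibrium outcome. By continuity each $j\in T$ demands $\sigma(j)$ at $p$, so $(p,\sigma)\in F(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Let $g'=g$ on $\Ecal^N$, where $\Ecal$ may be empty. At any other $v$, let $g'(v)$ be an allocation given by Proposition~\ref{Prop:selection}, with $\bar p$ the rent vector of $g(v)$. By Lemma~\ref{Lm:converse}, only Statement 1 of Definition~\ref{Def:impl} remains to be proved.

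Let $v^k$ be $\varepsilon_k$-equilibria of $(S,\Dcal,g',u)$ with outcomes $(p^k,\mu)$, where $\varepsilon_k\to0$ and $p^k\to p$. Let $s^k_j$ be the slacks. For $j\in S$, Lemma~\ref{Lm:menu} gives
\begin{equation}\label{Eq:equilibrium}
u_j(q^j_a(v^k),a)\leq u_j(p^k_{\mu(j)},\mu(j))+\varepsilon_k\qquad\text{for each }a\in A.
\end{equation}
Take $a=\mu(j)$. Since $u_j$ is continuous and strictly decreasing in rent, $s^k_j\to0$ for each $j\in S$.

Passing to a subsequence, we may suppose that either all $v^k$ belong to $\Ecal^N$ or none does. We claim that $q^i(v^k)\to p$ for each $i\in S$.

\textbf{Case 1}: All $v^k$ belong to $\Ecal^N$. Lemma~\ref{Lm:transmission}, with $M=N\setminus\{i\}$ and $y^k=q^i(v^k)$, gives $e(p^k,q^i(v^k))\to0$. The two vectors have the same total, so the claim follows.

\textbf{Case 2}: No $v^k$ belongs to $\Ecal^N$. Let $y^k$ be the $i$-linked vector from Proposition~\ref{Prop:selection}. For $j\in S$ we have $p^k_{\mu(j)}-y^k_{\mu(j)}\leq s^k_j\to0$. The reports of the agents in $T$ form a finite set, which is equicontinuous. Lemma~\ref{Lm:transmission}, with $M=T$, gives $e(p^k,y^k)\to0$. By Proposition~\ref{Prop:selection}, $d(v^k)\to0$. Since $p^k$ and $q^i(v^k)$ belong to $P(v^k)$, the claim follows.

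Taking limits in (\ref{Eq:equilibrium}), each $j\in S$ truly demands $\mu(j)$ at $p$. So does each $j\in T$, because she demands $\mu(j)$ at each $p^k$. Thus $(p,\mu)\in F(u)$. Finally, fix $i\in S$. The set $T$ is flexible at $q^i(v^k)$. For large $k$, each room that a truthful agent demands at $q^i(v^k)$ is also demanded by her at $p$. So $T$ is flexible at $p$, and $(p,\mu)\in F_S(u)$ by Lemma~\ref{Lm:flexible}.
\end{proof}

The next lemma locates a failure of equicontinuity at rents that are compatible with the house rent. Given $f^k\in\Ucal$, let $\nu^k_a$ be the measure on $\R$ with $\nu^k_a([x,y])=f^k(x,a)-f^k(y,a)$. Write $[x\pm\delta]$ for $[x-\delta,x+\delta]$.

\begin{lemma}\label{Lm:triple}
Suppose that $n\geq3$ and $\Dcal$ is not equicontinuous. There are functions $f^k\in\Dcal$, a room $a$, rooms $b,c\neq a$ (possibly equal), numbers $x_1+x_2+x_3=m$, $\delta>0$, and positive $\eta_k\to0$ such that, for each $k$,
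\[\nu^k_a([x_1\pm\eta_k])\geq\nu^k_b([x_2\pm\delta])+\nu^k_c([x_3\pm\delta]).\]
\end{lemma}

\begin{proof}
Translating rents by $m/3$, we may suppose that $m=0$. Since Definition~\ref{Def:equi} fails, there are $f^k\in\Dcal$, rooms $a_0,b_0$, $\delta_0>0$, and convergent sequences $(x^k)$ and $(y^k)$ with
\begin{equation}\label{Eq:failure}
\nu^k_{b_0}([y^k-\delta_0,y^k])\leq\nu^k_{a_0}([x^k-1/k,x^k]).
\end{equation}
We will rescale each family $(\nu^k_a)_{a\in A}$ by a positive constant and pass to limit measures $(\nu_a)_{a\in A}$ along a subsequence. It is enough to find $b,c\neq a$ and $x_1+x_2+x_3=0$ such that
\begin{itemize}
\item[(i)] $x_1$ is an atom of $\nu_a$, while $x_2$ and $x_3$ are not atoms of $\nu_b$ and $\nu_c$; or
\item[(ii)] $x_1\in\supp\nu_a$, while $x_2\notin\supp\nu_b$ and $x_3\notin\supp\nu_c$.
\end{itemize}
Indeed, in either case there is $\delta>0$ such that, for each $\eta>0$,
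\[\nu_a((x_1-\eta,x_1+\eta))>\nu_b([x_2\pm\delta])+\nu_c([x_3\pm\delta]).\]
By the portmanteau theorem the same inequality holds for the $k$th measures when $k$ is large, and a diagonal choice gives the lemma. Let $\nu^k\equiv\sum_a\nu^k_a$ and $\nu\equiv\sum_a\nu_a$.

\textbf{Case 1}: For some $H>1$, $\nu^k([-1,1])/\nu^k([-H,H])\to0$ along a subsequence. Normalize $\nu^k([-H,H])=1$ and take weak limits on $[-H,H]$. Then $\nu$ is a probability measure that vanishes on $(-1,1)$. Let $x_1$ be a point of its support closest to zero and $x_2=x_3=-x_1/2$. These two points are interior to $[-H,H]$, and (ii) holds.

\textbf{Case 2}: Otherwise, normalize $\nu^k([-1,1])=1$. The masses of each bounded interval are then bounded. So we can take vague limits on $\R$, and $\nu\neq0$. If $\nu$ has an atom, (i) holds for a suitable choice of $x_2$, because atoms are countable. If it has none, the right side of (\ref{Eq:failure}) tends to zero, so $\nu_{b_0}$ vanishes on a nonempty bounded open interval $I$.

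Suppose that (ii) never holds. Taking $x_2=x_3\in I$ shows that $\nu_a$ vanishes on $-2I$ for each $a\neq b_0$. Since $n\geq3$, repeating this argument shows that every $\nu_a$ vanishes on $4I$. Now, if $\nu$ vanishes on a bounded open interval $I'$, it vanishes on $-2I'$, and hence on $\{2y-x:x,y\in I'\}$. This interval has the same center as $I'$ and three times its length. Iterating gives $\nu=0$, a contradiction.
\end{proof}

Our examples use the following observation. If the agents other than $i$ can be matched with the edges of a spanning tree on $A$ so that each demands both ends of her edge at $y$, then $y$ is $i$-linked. This is because any $t\geq1$ edges of a tree touch at least $t+1$ vertices.

\medskip
\noindent\textbf{Rings.} The next construction builds on the three-agent example in \citet[Proposition 1]{V19}. Let $n\geq3$ and label the rooms $1,\dots,n$. Let $g^\circ$ be an envy-free scf that always selects the rents $q^n(v)$, and gives room $j$ to each agent $j$ whenever this is envy-free. Put $j^-\equiv j-1$ for $2\leq j\leq n-1$, and $1^-\equiv n-1$.

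In a \textit{ring at $p$}, where $\Sigma p=m$, each agent \textit{accepts} certain rooms. Each agent $j<n$ accepts $j$ and $j^-$, agent 1 also accepts $n$, and each of these agents is indifferent at $p$ among the rooms she accepts. Agent $n$ accepts room $n$ and at least one other room, and prefers room $n$ among these at $p$. For $i<n$, an \textit{$i$-candidate} is a vector obtained from $p$ by giving nonnegative rebates on rooms $1,\dots,n-1$ and adding their sum to the rent of room $n$, at which
\begin{itemize}
\item each $j\notin\{i,n\}$ is indifferent between rooms $j$ and $j^-$; and
\item agent $n$ is indifferent between room $n$ and the best other room she accepts.
\end{itemize}
Suppose that we have an $i$-candidate for each $i<n$. Subtract large constants from the utilities of unaccepted rooms, so that these are not demanded at $p$ or at the candidates. Call the resulting profile $v$. At $p$, the edges $\{1,n\}$ and $\{j,j-1\}$, $2\leq j\leq n-1$, form a spanning tree. At the $i$-candidate, so do the edges $\{j,j^-\}$, $j\notin\{i,n\}$, together with an edge of agent $n$. Hence $q^n(v)=p$, the scf $g^\circ$ recommends $p$ with the identity assignment, and $q^i(v)$ is the $i$-candidate.

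\begin{proof}[Proof of Theorem~\ref{Th:domains}]
The first statement is Theorem~\ref{Th:main} with $\Ecal=\Dcal$. For the second, take the objects in Lemma~\ref{Lm:triple}, with $\eta_k\leq\delta$. Let
\[p^k_{n-2}=x_1+\eta_k,\qquad p^k_{n-1}=x_2,\qquad p^k_n=x_3-\eta_k,\]
and let all other rents be zero. For fixed $k$, define the continuous strictly increasing functions
\begin{gather*}
G_1(t)\equiv\nu^k_a([p^k_{n-2}-t,p^k_{n-2}]),\qquad G_2(t)\equiv\nu^k_b([x_2-t,x_2]),\\
G_3(t)\equiv\nu^k_c([p^k_n,p^k_n+t]).
\end{gather*}
Let $G\equiv G_2(\delta)+G_3(\delta)$. Then $G_1(2\eta_k)\geq G$.

We build a ring at $p^k$. Agents $1,\dots,n-2$ are quasi-linear. Agent $n-1$ reports $f^k$, relabeled so that rooms $n-2$ and $n-1$ play the roles of $a$ and $b$. Agent $n$ accepts rooms $n-2$ and $n$, and reports $f^k$ relabeled so that these play the roles of $a$ and $c$. We add constants so that, at $p^k$, agent $n-1$ is indifferent between her two rooms and agent $n$ prefers room $n$ by the utility margin $G$. These reports belong to $\Dcal$ because it is rich.

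Let $i\leq n-2$. Give a rebate $\alpha$ on rooms $i,\dots,n-2$ and a rebate $\beta$ on rooms $n-1,1,\dots,i-1$. Let $\tau\geq\beta$ be the sum of the rebates. We have an $i$-candidate if
\[G_1(\alpha)=G_2(\beta)\qquad\text{and}\qquad G_2(\beta)+G_3(\tau)=G.\]
For $\beta\in[0,\delta]$, the first equation determines $\alpha\in[0,2\eta_k]$ continuously. The left side of the second is zero at $\beta=0$ and at least $G$ at $\beta=\delta$. So there is a solution with $\beta\leq\delta$, and it has $\tau\geq\delta$. For $i=n-1$, give the same rebate $\alpha$ on rooms $1,\dots,n-1$, where $G_1(\alpha)+G_3((n-1)\alpha)=G$. Again $\alpha\leq2\eta_k$.

We obtain profiles $v^k$ at which $g^\circ$ recommends $p^k$ with the identity assignment, and:
\begin{itemize}
\item all slacks are at most $2\eta_k$;
\item no menu prices a room more than $2\delta$ below $p^k$;
\item $q^n(v^k)=p^k$ and $q^1_n(v^k)\geq p^k_n+\delta$.
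\end{itemize}
Let $p\equiv\lim p^k$, and define $u\in\Qcal^N$ as follows. Each agent $i$ values room $i$ at $p_i$. Agent 1 values room $n$ at $p_n+\delta$, and agent $n$ values room 1 at $p_1$. In all other cases room $j$ has value $p_j-2\delta$. By Lemma~\ref{Lm:menu}, all gains from deviating at $v^k$ tend to zero. So $p$ with the identity assignment is a limit Nash equilibrium outcome of $(N,\Dcal,g^\circ,u)$. If agents 1 and $n$ exchange bundles, agent 1 gains $\delta$ and agent $n$ is indifferent. Thus this outcome is not Pareto efficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:rates}]
Lemma~\ref{Lm:menu} has two consequences. First, at an $\varepsilon$-equilibrium for $u\in\Qcal^N$ with outcome $(p,\mu)$, all slacks are at most $\varepsilon$, and the envy of agent $i$ for room $a$ is at most $\varepsilon+q^i_a-p_a$. Second, if all slacks at $g(v)=(p,\mu)$ are at most $\varepsilon$ and $q^i_a>p_a$, then
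\begin{equation}\label{Eq:lower}
\kappa(g)\geq1+(q^i_a-p_a)/\varepsilon.
\end{equation}
To see this, let each $j$ truly value her own room at its rent and each other room $b$ at $q^j_b+\varepsilon$. Then $v$ is an $\varepsilon$-equilibrium, and $a\neq\mu(i)$ because slacks are nonnegative.

\medskip
\textit{\textbf{Step 1}: Upper bounds.}
The bound $\kappa(g^*)\leq n$ follows from (\ref{Eq:gstar}). Now let $v\in\Lcal(L)^N$ and $(p,\mu)\in F(v)$ with $s_i\leq\varepsilon$. Put $\Delta\equiv p-q^i$. Suppose that $t\geq\varepsilon$ and that $X\equiv\{b:\Delta_b>t\}$ is nonempty. Since $\mu(i)\notin X$, the occupant $j$ of some $b\in X$ demands a room $c\notin X$ at $q^i$. Hence
\[\Delta_b\leq v_j(q^i_b,b)-v_j(p_b,b)\leq v_j(q^i_c,c)-v_j(p_c,c)\leq Lt.\]
So the smallest coordinate of $\Delta$ above $t$ is at most $Lt$. Let $a$ be a room with $\Delta_a<0$. The other $n-1$ coordinates include $\Delta_{\mu(i)}\leq\varepsilon$. By induction they are, in increasing order, at most $\varepsilon,L\varepsilon,\dots,L^{n-2}\varepsilon$. Since $\Sigma\Delta=0$, we get $q^i_a-p_a\leq\Lambda\varepsilon$. Thus $\kappa(g)\leq1+\Lambda$.

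\medskip
\textit{\textbf{Step 2}: The lower bound for $\Lcal(L)$.}
Take a ring in which each $j<n$ has constant marginal disutility of rent $L$ in room $j^-$ and $1$ in the other rooms. Agent $n$ is quasi-linear, accepts all rooms, and prefers room $n$ to each other room by the margin $\Lambda+L^{n-2}$. The rebates $1,L,\dots,L^{n-2}$ on rooms $i,\dots,n-1,1,\dots,i-1$, in this order, define an $i$-candidate. All slacks are at most 1, and $q^1_n-p_n=\Lambda$. By (\ref{Eq:lower}), $\kappa(g^\circ)\geq1+\Lambda$.

\medskip
\textit{\textbf{Step 3}: The lower bound for $\Bcal(R)$.}
Let $H$ be large, $p_j=(n-j)H$ for $j<n$, and $p_n=m-\sum_{j<n}p_j$. Take a ring at $p$ in which agent 1 is quasi-linear and each $j\geq2$ has penalty $L-1$ and budget $p_{j-1}-H/2$. Within distance $\Lambda$ of $p$, each $j\geq2$ has marginal disutility $1$ in room $j$ and $L$ in rooms $1,\dots,j-1$. Agent $n$ accepts all rooms except $n-1$, and prefers room $n$ to each other accepted room by the margin $\Lambda$.

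For $i<n$, give the rebates $x,Lx,\dots,L^{n-1-i}x$ on rooms $i,\dots,n-1$. If $i>1$, also give the rebates $L^{n-1-i}x,\dots,L^{n-3}x$ on rooms $1,\dots,i-1$. The sum of the rebates is $(\Lambda-L^{n-2}+L^{n-1-i})x$, and the largest one on rooms $1,\dots,n-2$ is $L^{n-3}x$. So we have an $i$-candidate when
\[x=\frac{\Lambda}{\Lambda+L^{n-1-i}}\in[1/2,1].\]
All slacks are at most 1, and $q^1_n-p_n\geq\Lambda/2$. By (\ref{Eq:lower}), $\kappa(g^\circ)\geq1+\Lambda/2$.

\medskip
\textit{\textbf{Step 4}: A profile for the lower bound on $\Ucal^N$.}
Translating rents, we may suppose that $m=n/2$. For $j\geq0$ let
\[w_j\equiv\sum_{0\leq t<j}\frac1{t!},\qquad\phi_j(x)\equiv w_j+\frac{x}{(j+1)!}.\]
Then
\begin{equation}\label{Eq:phi}
\phi_j(j+1)=w_{j+1},\qquad\phi_j(x)-\phi_{j+1}(x)=\frac1{j!}\left(\frac{x}{j+2}-1\right).
\end{equation}
Split the agents and the rooms into two wings, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. In a wing of size $k+1$, number both agents and rooms $0,\dots,k$. Note that $1/2\leq m-k\leq3/2$.

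Let $\lambda>0$; all asymptotic statements refer to $\lambda\to0$. The \textit{scaled rent} of room 0 is $\pi_0\equiv p_0$, and that of a room $s\geq1$ is $\pi_s\equiv p_s/\lambda$. Agent $j$ has disutility $\phi_j(\pi_0)$ in room 0 of her wing, and $\pi_s$ in each room $s\in\{j,j+1\}\cap\{1,\dots,k\}$ of her wing. Agent 0 of each wing also has disutility $(\pi_s-w_s)/\lambda$ in each room $s$ of the other wing. We say that an agent accepts the rooms just listed. In any other room her disutility is its scaled rent plus $1/\lambda$. This defines $v\in\Ucal^N$.

\medskip
\textit{\textbf{Step 5}: The menu of agent $j$ has bounded scaled rents. It prices room 0 of her wing at $j+o(1)$ and room 0 of the other wing at $m-j+o(1)$.}
Define scaled rents $\pi^j(x)$ for a wing by $\pi^j_0(x)=x$ and
\[\pi^j_s(x)=\min_{0\leq i<s}\phi_i(x)\ \text{ if }1\leq s\leq j,\qquad\pi^j_s(x)=\min_{s\leq i\leq k}\phi_i(x)\ \text{ if }s>j.\]
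Consider only the rooms that each agent accepts in her own wing. The best of these for an agent $i<j$ include room $i+1$ and one of rooms $0$ and $i$. For an agent $i>j$ they include room $i$ and one of rooms $0$ and $i+1$. These pairs form a spanning tree of the wing.

The function $E_j(x)\equiv\min_s(\pi^j_s(x)-w_s)$ is continuous and strictly increasing, and $E_j(j)=0$. Indeed, at $x=j$ the terms with $s=0$ or $s>j$ are nonnegative. By (\ref{Eq:phi}), $\phi_0(j)\geq\dots\geq\phi_{j-1}(j)=w_j$ when $j\geq1$. So the remaining terms are nonnegative too, and the term with $s=j$ is zero.

Fix $\xi\in(0,1/4)$. For $x\in[j-\xi,j+\xi]$, use $\pi^j(x)$ in the wing of agent $j$ and $\pi^0(x')$ in the other wing, with $x'$ chosen so that the total rent is $m$. Then $x'$ is continuous in $x$, and $x'=m-x+O(\lambda)\geq1/4$ for small $\lambda$. Scaled rents are bounded, so only accepted rooms are demanded. Agent 0 of the wing of $j$ has disutility at least $E_0(1/4)/\lambda\to\infty$ in the other wing, so she demands no room there.

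Agent 0 of the other wing has least disutility $E_j(x)/\lambda$ in the wing of $j$. This tends to $-\infty$ at $x=j-\xi$ and to $\infty$ at $x=j+\xi$, while her least disutility in her own wing is bounded. So for small $\lambda$ there is an intermediate $x$ at which she demands a room in each wing. Her edge joins the two trees, and the resulting vector is the menu of agent $j$. Since $\xi$ was arbitrary, the step follows.

\medskip
\textit{\textbf{Step 6}: Conclusion.}
Let $(p,\mu)\in F(v)$; the following estimates are uniform over $F(v)$. Each rent is at least the corresponding menu price of its occupant. So scaled rents are bounded below, all rents are at least $-o(1)$, and hence all rents are at most $m+o(1)$. Each agent's disutility is then bounded above, by that of room 0 in her wing. It follows that everybody receives an accepted room and that all scaled rents are bounded. Thus each room $s\geq1$ has rent $O(\lambda)$, and its occupant has slack $O(\lambda)$.

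Consider room 0 of a wing. If its occupant is agent 0 of the other wing, her slack is $o(1)$. If it is agent $k$ of this wing, her slack is at most $m-k+o(1)\leq3/2+o(1)$. If it is an agent $j<k$ of this wing, then agents $k,k-1,\dots,j+1$ must occupy rooms $k,k-1,\dots,j+1$, respectively. No-envy between agents $j$ and $j+1$ gives $\phi_j(\pi_0)\leq\pi_{j+1}\leq\phi_{j+1}(\pi_0)$. By (\ref{Eq:phi}), $\pi_0\leq j+2$. So all slacks are at most $2+o(1)$.

One of the two rooms numbered 0 has rent at most $m/2+o(1)$. The menu of agent 0 of the other wing prices it at $m+o(1)$. By (\ref{Eq:lower}), each envy-free scf $g$ on $\Ucal^N$ satisfies
\[\kappa(g)\geq1+\frac{n/4-o(1)}{2+o(1)}.\]
Letting $\lambda\to0$ gives $\kappa(g)\geq1+n/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alkan et al.(1991)]{ADG91}
Alkan, A., Demange, G., Gale, D., 1991. Fair allocation of indivisible goods and criteria of justice. Econometrica 59, 1023--1039.

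\bibitem[Andersson et al.(2014)]{AES14}
Andersson, T., Ehlers, L., Svensson, L.-G., 2014. Budget balance, fairness, and minimal manipulability. Theoretical Economics 9, 753--777.

\bibitem[Bevi\'a(2010)]{B10}
Bevi\'a, C., 2010. Manipulation games in economies with indivisible goods. International Journal of Game Theory 39, 209--222.

\bibitem[Demange and Gale(1985)]{DG85}
Demange, G., Gale, D., 1985. The strategy structure of two-sided matching markets. Econometrica 53, 873--888.

\bibitem[Frick et al.(2019)]{FHM19}
Frick, F., Houston-Edwards, K., Meunier, F., 2019. Achieving rental harmony with a secretive roommate. American Mathematical Monthly 126, 18--32.

\bibitem[Fujinaka and Wakayama(2015)]{FW15}
Fujinaka, Y., Wakayama, T., 2015. Maximal manipulation of envy-free solutions in economies with indivisible goods and money. Journal of Economic Theory 158, 165--185.

\bibitem[Svensson(1983)]{S83}
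Svensson, L.-G., 1983. Large indivisibles: An analysis with respect to price equilibrium and fairness. Econometrica 51, 939--954.

\bibitem[Tadenuma and Thomson(1995)]{TT95}
Tadenuma, K., Thomson, W., 1995. Games of fair division. Games and Economic Behavior 9, 191--204.

\bibitem[Velez(2011)]{V11}
Velez, R.~A., 2011. Are incentives against economic justice? Journal of Economic Theory 146, 326--345.

\bibitem[Velez(2015)]{V15}
Velez, R.~A., 2015. Sincere and sophisticated players in an equal-income market. Journal of Economic Theory 157, 1114--1129.

\bibitem[Velez(2018)]{V18}
Velez, R.~A., 2018. Equitable rent division. ACM Transactions on Economics and Computation 6 (2), Article 9.

\bibitem[Velez(2019)]{V19}
Velez, R.~A., 2019. Expressive mechanisms for equitable rent division on a budget. arXiv:1902.02935.

\bibitem[Velez(2023)]{V23}
Velez, R.~A., 2023. Equitable rent division on a soft budget. Games and Economic Behavior 139, 1--14.

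\end{thebibliography}

\end{document}
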